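# A Short Proof of the Convergence Theorem for the Complex Monge-Ampère Operator on Compact Kähler Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Xing's theorem that the complex Monge-Ampère operator on the class $\mathcal F(X,\omega)$ is continuous under convergence in capacity with a common lower bound, also after multiplication by a power of a bounded quasi-plurisubharmonic function. The proof rests on one estimate for bounded potentials, obtained by comparing total masses. No wedge products of unbounded potentials are needed beyond the definition of the operator.

*2020 Mathematics Subject Classification.* Primary 32W20, 32Q15.

## 1. Introduction

Throughout, $(X,\omega)$ is a compact connected Kähler manifold of dimension $n$, and $V=\int_X\omega^n$. We write $PSH(X,\omega)$ for the set of $\omega$-plurisubharmonic ($\omega$-psh) functions. These are the integrable functions $u$ for which $\phi+u$ is plurisubharmonic whenever $\phi$ is a local potential of $\omega$. We put $\omega_u=\omega+dd^cu$, and $PSH^{-1}(X,\omega)$ consists of the $\omega$-psh functions with $u\le-1$.

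For bounded $u$ the measure $\omega_u^n$ is given by the theory of Bedford and Taylor [BT2]. Guedj and Zeriahi [GZ2] extended it to a class of unbounded functions whose measures vanish on pluripolar sets. Xing [X1] introduced a class $\mathcal F(X,\omega)$, recalled in Section 2, in which mass on pluripolar sets is allowed. His main result, Theorem 5 of [X1], is the following.

**Theorem 1.** (Convergence Theorem) *Fix $u_0\in\mathcal F(X,\omega)$, a bounded $\omega$-psh function $g\le0$ and a number $0\le p<\infty$. Let $u_j,u\in PSH^{-1}(X,\omega)$, where $u_j\ge u_0$ for all $j$ and $u_j\to u$ in $Cap_\omega$. Then $u_j,u\in\mathcal F(X,\omega)$, and $(-g)^p\,\omega_{u_j}^n\to(-g)^p\,\omega_u^n$ weakly in $X$.*

The weight is a real difficulty. The function $g$ may be discontinuous on a pluripolar set charged by $\omega_u^n$, so quasicontinuity does not reduce the theorem to the case $p=0$.

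Local theorems of this type, with a lower bound in a Cegrell class, are due to Cegrell [C2] and Hiep [H]. On compact manifolds, Coman, Guedj and Zeriahi [CGZ] studied continuity along decreasing sequences and classes of finite energy with respect to a current. Convergence in capacity for measures without pluripolar mass is treated in [GZ2], [X2] and [DH].

The only earlier proof of Theorem 1 that we know is the one in [X1]. It establishes an integral comparison principle and the convexity of $\mathcal F(X,\omega)$, and uses these to construct mixed products of unbounded potentials. Five further lemmas supply integration by parts, continuity and tail estimates for those products. The proof ends by applying the convergence theorem of [X2].

We replace all of this by an argument with bounded potentials. Lemma 1 controls the measures $(-w)\,\omega_w^{n-1}\wedge\omega_f$ for a fixed bounded $f$ and all bounded $w\ge u_0$ at once. One integration by parts then shows that $w\mapsto\int_Xf\,\omega_w^n$ is uniformly continuous with respect to capacity, and a one-sided form of the same inequality carries this over to unbounded functions.

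Several ingredients are borrowed. The comparison of $u_0$ with $w/2-t$, and the use of masses of sublevel sets, come from Guedj and Zeriahi [GZ2]; see also [X2, Lemma 2] and [DH, Proposition 1.10]. The integrations by parts and the reduction of the weight by means of squares occur in [X1] and [X2]. Playing semicontinuity against monotonicity, as in Lemma 3, is an idea of Cegrell [C1]. Our contribution is to combine these so that the calculus of unbounded potentials and the earlier convergence theorems become unnecessary.

## 2. An estimate in the class $\mathcal F(X,\omega)$

This section recalls the definitions and proves the estimate on which everything else depends. Set
$$\mathcal T=\{f\in PSH(X,\omega):\ -1\le f\le0\},\qquad v^{(t)}=\max(v,-t).$$
The capacity [K] of a Borel set $E$ is $Cap_\omega(E)=\sup_{h\in\mathcal T}\int_E\omega_h^n$. Convergence $u_j\to u$ in $Cap_\omega$ means that $Cap_\omega(\{|u_j-u|>\delta\})\to0$ for each $\delta>0$. A family of positive measures is *uniformly $\ll Cap_\omega$* if their masses on $E$ tend to zero with $Cap_\omega(E)$, uniformly over the family.

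We use four standard facts.

**(A)** [BT2] For bounded $\omega$-psh functions $v_1,\dots,v_q$, the product $\omega_{v_1}\wedge\dots\wedge\omega_{v_q}$ is a closed positive current, symmetric and multilinear in its factors. For $q=n$ it has mass $V$. If $T$ is such a product with $q=n-1$, and $\varphi,\psi$ are differences of bounded $\omega$-psh functions, then $\int_X\varphi\,dd^c\psi\wedge T=\int_X\psi\,dd^c\varphi\wedge T$.

**(B)** [BT1, Section 4] Two such products coincide on a plurifine open set if their potentials do. Open sets, and sets $\{v>c\}$ with $v\in PSH(X,\omega)$, are plurifine open.

**(C)** [GZ1] If $v\in PSH(X,\omega)$, then $Cap_\omega(\{v\le-t\})\to0$ as $t\to\infty$.

**(D)** [D], [BK] Every $\omega$-psh function is the limit of a decreasing sequence of smooth $\omega$-psh functions.

Following [X1], a function $v\in PSH^{-1}(X,\omega)$ belongs to $\mathcal F(X,\omega)$ if the measures
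$$(-v^{(k)})\,\omega_{v^{(k)}}^{n-1}\wedge\omega,\qquad k=1,2,\dots,$$
are uniformly $\ll Cap_\omega$. Its Monge-Ampère measure is
$$\omega_v^n=\omega\wedge\lim_{k\to\infty}\omega_{v^{(k)}}^{n-1}+dd^c\Bigl(\lim_{k\to\infty}v^{(k)}\omega_{v^{(k)}}^{n-1}\Bigr).$$

Both limits exist. Indeed, in either sequence the terms with indices $l\ge k$ agree on $\{v>-k\}$ by (B). By (C) and the definition of the class, their masses on $\{v\le-k\}$ tend to zero as $k\to\infty$, uniformly in $l$. So both sequences are Cauchy in the mass norm. Since $\omega_{v^{(k)}}^n=\omega\wedge\omega_{v^{(k)}}^{n-1}+dd^c(v^{(k)}\omega_{v^{(k)}}^{n-1})$, it follows that $\omega_v^n$ is a positive measure of mass $V$ and that
$$\omega_{v^{(k)}}^n\longrightarrow\omega_v^n\quad\text{weakly}.\tag{1}$$

From now on we fix $u_0\in\mathcal F(X,\omega)$ and put
$$\mathcal P=\{v\in PSH^{-1}(X,\omega):\ v\ge u_0\}.$$
This set is convex, and it contains $v^{(k)}$ whenever it contains $v$ and $k\ge1$. The only property of $u_0$ that we need is
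$$A:=\sup_{k=1,2,\dots}\int_X(-u_0^{(k)})\,\omega_{u_0^{(k)}}^{n-1}\wedge\omega<\infty.\tag{2}$$
To see that (2) holds, use (C) to choose $t>0$ such that all these integrals over $\{u_0\le-t\}$ are at most $1$. Over the complement they are at most $tV$.

**Lemma 1.** *Fix $f\in\mathcal T$. The measures $(-w)\,\omega_w^{n-1}\wedge\omega_f$, where $w$ runs through the bounded functions in $\mathcal P$, are uniformly $\ll Cap_\omega$.*

*Proof.* For a bounded $\omega$-psh function $a$ write $\nu_a=\omega_a^{n-1}\wedge\omega_f$. For $t>0$ put
$$m(t)=\nu_{u_0^{(t)}}(\{u_0\le-t\}).$$
Every $\nu_a$ has mass $V$. Taking complements in (B), we therefore get
$$\nu_a(\{u_0\le-t\})=m(t)\quad\text{whenever } a=u_0\text{ on }\{u_0>-t\}.\tag{3}$$
We apply (3) twice.

First take $a=u_0^{(k)}$. For $0<t<k$, (3) gives $m(t)=\nu_a(\{a\le-t\})$. Integrating by parts and using $dd^ca\le\omega_a$, we find
$$\int_0^km(t)\,dt=\int_X(-a)\,d\nu_a=\int_X(-a)\,\omega_a^{n-1}\wedge\omega+\int_X(-f)\,\omega_a^{n-1}\wedge dd^ca\le A+V.$$
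Thus $m$ is integrable on $(0,\infty)$.

Next let $w\in\mathcal P$ be bounded, and take $a=\max(u_0,\,w/2-t)$. Since $w<0$, we have $a=u_0$ on $\{u_0>-t\}$. On the open set $\{w<-2t\}$ we have $u_0\le w<w/2-t$, so there $a=w/2-t$ and $\omega_a=(\omega+\omega_w)/2$. Hence $\nu_w\le2^{n-1}\nu_a$ on this set. The set is contained in $\{u_0\le-t\}$, so (3) gives
$$\nu_w(\{w<-2t\})\le2^{n-1}m(t).$$
For $k\ge1$ we have $-w\le2(-w-k/2)$ on $\{w\le-k\}$. Consequently
$$\int_{\{w\le-k\}}(-w)\,d\nu_w\le2\int_{k/2}^\infty\nu_w(\{w<-s\})\,ds\le2^{n+1}\int_{k/4}^\infty m(t)\,dt.$$

It remains to treat $\{w>-k\}$, where $\nu_w=\nu_{w^{(k)}}$ by (B). The function $h=(w^{(k)}+f)/(2k)$ lies in $\mathcal T$, because $2k\,\omega_h=(2k-2)\,\omega+\omega_{w^{(k)}}+\omega_f$. Expanding the $n$th power of this identity gives $\nu_{w^{(k)}}\le(2k)^n\omega_h^n$. Altogether, for every Borel set $E$,
$$\int_E(-w)\,d\nu_w\le k(2k)^n\,Cap_\omega(E)+2^{n+1}\int_{k/4}^\infty m(t)\,dt.$$
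The right side does not depend on $w$. It can be made arbitrarily small by taking first $k$ large and then $Cap_\omega(E)$ small. This proves Lemma 1.

The choice $f=0$, $w=v^{(k)}$ yields

**Corollary 1.** *Every $v\in\mathcal P$ belongs to $\mathcal F(X,\omega)$.*

*Remark.* Since only (2) was used, a function $u_0\in PSH^{-1}(X,\omega)$ lies in $\mathcal F(X,\omega)$ exactly when (2) holds. This is a finite energy condition of the kind considered in [CGZ].

## 3. Proof of the convergence theorem

We first compare two bounded functions, and then pass to the limit in the truncations.

**Lemma 2.** *Given $f\in\mathcal T$ and $\varepsilon>0$, there is $\delta>0$ such that the following hold for all bounded $a,b\in\mathcal P$ with $Cap_\omega(\{|a-b|>\delta\})<\delta$.*

(a) $\bigl|\int_Xf\,\omega_a^n-\int_Xf\,\omega_b^n\bigr|\le\varepsilon$.

(b) *If $a\le b$, then $\int_Xh\,\omega_a^n\le\int_Xh\,\omega_b^n+\varepsilon$ for every bounded $\omega$-psh function $h$.*

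*Proof.* Put $S=\sum_{l=0}^{n-1}\omega_a^l\wedge\omega_b^{n-1-l}$, so that $\omega_a^n-\omega_b^n=dd^c(a-b)\wedge S$. For bounded $\omega$-psh $h$, integration by parts gives
$$\int_Xh\,(\omega_a^n-\omega_b^n)=\int_X(a-b)\,S\wedge\omega_h+\int_X(b-a)\,S\wedge\omega.$$
If $a\le b$, the first term on the right is nonpositive. So both (a) and (b) follow once
$$I:=\int_X|a-b|\,S\wedge(\omega+\omega_f)\le\varepsilon.$$
Let $w=(a+b)/2\in\mathcal P$. Then
$$S\le(\omega_a+\omega_b)^{n-1}=2^{n-1}\omega_w^{n-1},\qquad\omega+\omega_f=2\,\omega_{f/2},\qquad|a-b|\le-2w.$$
Hence
$$I\le2^n\delta V+2^{n+1}\int_{\{|a-b|>\delta\}}(-w)\,\omega_w^{n-1}\wedge\omega_{f/2}.$$
By Lemma 1 applied to $f/2$, this is at most $\varepsilon$ for a small $\delta$ independent of $a$ and $b$. This proves Lemma 2.

In (b) the error does not depend on $h$. This lets us use discontinuous test functions in (1).

**Lemma 3.** *If $v\in\mathcal P$ and $f\in\mathcal T$, then $\int_Xf\,\omega_{v^{(k)}}^n\to\int_Xf\,\omega_v^n$ as $k\to\infty$.*

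*Proof.* By Corollary 1, (1) applies to $v$. Since $f$ is upper semicontinuous,
$$\limsup_{k\to\infty}\int_Xf\,\omega_{v^{(k)}}^n\le\int_Xf\,\omega_v^n.$$
For the opposite bound, fix $\varepsilon>0$ and take $\delta$ from Lemma 2. By (D), choose smooth $\omega$-psh functions $f_i\searrow f$. By (C), $Cap_\omega(\{v\le-k\})<\delta$ for all large $k$. For such $k$ and all $l\ge k$ we have $v^{(l)}\le v^{(k)}$, with equality outside $\{v\le-k\}$. Lemma 2(b) gives
$$\int_Xf_i\,\omega_{v^{(l)}}^n\le\int_Xf_i\,\omega_{v^{(k)}}^n+\varepsilon.$$
Let $l\to\infty$, using (1), and then $i\to\infty$, using monotone convergence. We obtain $\int_Xf\,\omega_v^n\le\int_Xf\,\omega_{v^{(k)}}^n+\varepsilon$ for all large $k$, which proves Lemma 3.

*Proof of Theorem 1.* Since $\int_E\omega^n\le Cap_\omega(E)$, a subsequence of $u_j$ converges to $u$ almost everywhere. So $u\ge u_0$ almost everywhere, and hence everywhere, both functions being $\omega$-psh. Thus $u_j,u\in\mathcal P\subset\mathcal F(X,\omega)$.

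Fix $f\in\mathcal T$ and $\varepsilon>0$, and take $\delta$ from Lemma 2. For all large $j$ we have $Cap_\omega(\{|u_j-u|>\delta\})<\delta$. Truncation does not increase $|u_j-u|$, so for these $j$ Lemma 2(a) applies to $u_j^{(k)}$ and $u^{(k)}$ for every $k$. Letting $k\to\infty$ by Lemma 3, we get $\bigl|\int_Xf\,\omega_{u_j}^n-\int_Xf\,\omega_u^n\bigr|\le\varepsilon$. Therefore
$$\int_XF\,\omega_{u_j}^n\longrightarrow\int_XF\,\omega_u^n\tag{4}$$
for every $F$ in the linear span $\mathcal A$ of $\mathcal T$. All the measures have mass $V$, so (4) also holds for uniform limits of functions in $\mathcal A$.

The space $\mathcal A$ contains the constants. It also contains $g$ and every smooth function $\psi$, since $c(g-\sup g)$ and $c(\psi-\sup\psi)$ lie in $\mathcal T$ for small $c>0$. Moreover, $\mathcal A$ is an algebra. Indeed, for $f\in\mathcal T$ the function
$$f+\tfrac12f^2=\sup_{0\le s\le1}\bigl(sf-\tfrac12(1-s)^2\bigr)$$
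is a supremum of $\omega$-psh functions. It is upper semicontinuous because $x+x^2/2$ increases on $[-1,0]$. Hence it lies in $\mathcal T$, and $f^2\in\mathcal A$. For $f_1,f_2\in\mathcal T$ it follows that
$$f_1f_2=2\Bigl(\frac{f_1+f_2}2\Bigr)^2-\frac{f_1^2+f_2^2}2\in\mathcal A.$$

So $\psi\,Q(g)\in\mathcal A$ for every smooth $\psi$ and every polynomial $Q$. By the Weierstrass theorem on $[\inf g,0]$, the function $\psi\,(-g)^p$ is a uniform limit of such functions for every continuous $\psi$. Taking $F=\psi\,(-g)^p$ in (4) finishes the proof of Theorem 1.

*Remark.* The same proof allows any weight $\Phi(g_1,\dots,g_N)$ with $\Phi$ continuous on $\mathbb R^N$ and $g_1,\dots,g_N$ bounded $\omega$-psh functions, as in the local theorem of [H]. It also shows that Lemma 2(a) holds for all $a,b\in\mathcal P$, bounded or not. Thus $v\mapsto\int_Xf\,\omega_v^n$ is uniformly continuous on $\mathcal P$ with respect to capacity.
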